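\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the moment characterization of weak disorder for directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a condition on the upper tail of the environment, Fukushima and Junk showed that the normalized partition function of a directed polymer in weak disorder is bounded in $L^p$ for some $p>1$, and that the set of such $p$ is open. Junk and Lacoin later removed the tail condition. We give a short and self-contained proof of the general statement. It controls the overshoot above a fixed level by comparing the increments of the $m$-th moment with those of the second moment.
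\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $P$ be the law of the simple random walk $X=(X_j)_{j\ge0}$ on $\Z^d$ with $X_0=0$, and write $E$ for the corresponding expectation. The environment is an i.i.d.\ family $\omega=(\omega_{j,x})_{j\ge1,\,x\in\Z^d}$ of real random variables with law $\P$, such that
\begin{equation}\label{eq:expmom}
\lambda(\beta):=\log\E\big[e^{\beta\omega_{1,0}}\big]<\infty\qquad\text{for every }\beta\ge0.
\end{equation}
We fix the inverse temperature $\beta\ge0$ and put $Y_{j,x}:=e^{\beta\omega_{j,x}-\lambda(\beta)}$. These weights are i.i.d.\ copies of a positive random variable $Y$, which has mean one and finite moments of all positive orders. The \emph{normalized partition function} and the \emph{polymer measure} are
\begin{equation}\label{eq:polymer}
W_n:=E\Big[\prod_{j=1}^nY_{j,X_j}\Big]
\qquad\text{and}\qquad
\mu_n(\dd X):=\frac1{W_n}\prod_{j=1}^nY_{j,X_j}\,P(\dd X),
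\end{equation}
with $W_0=1$. Note that $\mu_n$ is a measure on infinite paths.

As Bolthausen~\cite{B89} observed, $(W_n)_{n\ge0}$ is a positive martingale for the filtration $\F_n:=\sigma(\omega_{j,x}\colon j\le n,\ x\in\Z^d)$. It therefore has a finite almost sure limit $W_\infty$, and one speaks of \emph{weak disorder} when $\P(W_\infty>0)>0$. In dimension $d\ge3$ this is the case for small $\beta$. Background on the resulting phase transition can be found in~\cite{CSY03,CY06}.

\smallskip
Junk~\cite{J22} discovered that weak disorder forces $(W_n)$ to be bounded in $L^p$ for some $p>1$ when $\omega$ is bounded from above. His argument restarts the martingale at the time
\begin{equation}\label{eq:tau}
\tau=\tau(t):=\inf\{n\ge0\colon W_n>t\},\qquad t>1,
\end{equation}
and the upper bound on $\omega$ serves to keep $W_\tau/t$ bounded. Later work replaced this deterministic bound by the overshoot estimate
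\begin{equation}\label{eq:uniform}
\E\big[W_\tau^p\1_{\{\tau<\infty\}}\big]\le C_p\,t^p\,\P(\tau<\infty)\qquad\text{for all }t>1.
\end{equation}
Fukushima and Junk~\cite{FJ23} proved it for $p\in[1,2]$ under Condition~\ref{cond:1} below. They concluded by the method of~\cite{J22}, which also requires the theorem that $\E[\sup_nW_n]<\infty$ in weak disorder. Junk and Lacoin~\cite[Proposition~2.3]{JL24} then proved~\eqref{eq:uniform} for all $p\ge1$ under~\eqref{eq:expmom} alone, and used it to determine the tail of $W_\infty$ up to constants.

The proof in this note needs neither~\eqref{eq:uniform} nor the theorem on $\E[\sup_nW_n]$. It rests on two observations. First, it is enough that the left side of~\eqref{eq:uniform} be \emph{finite} for each fixed $t$, since it is then continuous in $p$. Second, finiteness follows in a few lines from a comparison with the second moment.

\section{Main result}
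\label{sec:result}

For comparison, we recall the hypothesis used in~\cite{FJ23}.

\begin{condition}\label{cond:1}
For each $\beta>0$, the quantity $e^{-\beta A}\,\E[e^{\beta\omega_{1,0}}\mid\omega_{1,0}>A]$ stays bounded as $A\to\infty$.
\end{condition}

The following statement is~\cite[Theorem~2.1]{FJ23} with Condition~\ref{cond:1} deleted from the hypotheses.

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:expmom} and $\P(W_\infty>0)>0$. Then the set
\[
\mathcal P:=\Big\{p>1\colon \sup_{n\ge0}\E[W_n^p]<\infty\Big\}
\]
is non-empty and open.
\end{theorem}

\begin{remark}
In this generality the theorem is due to Junk and Lacoin, see~\cite[Corollaries~2.8(i) and~2.14]{JL24}. Our contribution is the proof. It uses no earlier result on polymers beyond the martingale property, and it treats all exponents at once, including openness at $p\ge2$.
\end{remark}

\begin{remark}
The restart inequality~\eqref{eq:restart} is Junk's idea~\cite[proof of Theorem~2.1(ii)]{J22}; we keep $W_\tau$ inside the expectation instead of bounding it by a multiple of $t$. Measuring the increments of $W$ by the overlap of two replicas, as in Lemma~\ref{lem:overshoot}(i), goes back to~\cite{CH02,CSY03}. Bounding a moment by a smaller power of itself, as in Lemma~\ref{lem:overshoot}(ii), is a device familiar from the proof of the Burkholder--Davis--Gundy inequalities~\cite[Chapter~IV, \S4]{RY99}.
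\end{remark}

\begin{remark}
The preprint~\cite{BM22} also asserts that $\mathcal P\neq\emptyset$ for unbounded environments. Its argument needs $\sum_k\P(\tau=k)^r<\infty$ for some $r<1$, and infers this from the case $r=1$ by monotone convergence. Since the terms decrease as $r\uparrow1$, that passage to the limit presupposes the finiteness in question. We do not rely on~\cite{BM22}.
\end{remark}

\section{Moments of the overshoot}
\label{sec:overshoot}

The aim of this section is to show that $W_\tau\1_{\{\tau<\infty\}}$ has moments of all orders. Weak disorder is not needed for this. If $\Var(Y)=0$, then $W_n\equiv1$ and Theorem~\ref{thm:main} is trivial, so we assume $\Var(Y)>0$ from now on. Jensen's inequality gives $\E[W_n^q]\le\E[Y^q]^n<\infty$ for $q\ge1$, so all moments at bounded times are finite.

\begin{lemma}\label{lem:overshoot}
Let $m\ge3$ be an integer and $C:=\binom m2\E[Y^m]/\Var(Y)$.
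\begin{enumerate}
\item[(i)] For every $n\ge0$,
\begin{equation}\label{eq:onestep}
\E\big[W_{n+1}^m-W_n^m\,\big|\,\F_n\big]\le C\,W_n^{m-2}\,\E\big[W_{n+1}^2-W_n^2\,\big|\,\F_n\big].
\end{equation}
\item[(ii)] For every $t>1$, we have $\E\big[W_\tau^m\1_{\{\tau<\infty\}}\big]<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Part (i)}: Put $b_x:=W_n\,\mu_n(X_{n+1}=x)$ and $Y_x:=Y_{n+1,x}$, so that
\[
W_n=\sum_xb_x\qquad\text{and}\qquad W_{n+1}=\sum_xb_xY_x.
\]
The $b_x$ are non-negative and $\F_n$-measurable, and $(Y_x)_x$ is independent of $\F_n$. Expanding the powers gives
\[
\E\big[W_{n+1}^m-W_n^m\,\big|\,\F_n\big]=\sum_{x_1,\dots,x_m}b_{x_1}\cdots b_{x_m}\big(\E[Y_{x_1}\cdots Y_{x_m}]-1\big).
\]
The last factor vanishes when $x_1,\dots,x_m$ are distinct, and it never exceeds $\E[Y^m]$ by H\"older's inequality. Summing over the choice of a pair $i<j$ with $x_i=x_j$, we get
\[
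\E\big[W_{n+1}^m-W_n^m\,\big|\,\F_n\big]\le\binom m2\E[Y^m]\,W_n^{m-2}\sum_xb_x^2.
\]
The same expansion for the square gives $\E[W_{n+1}^2-W_n^2\mid\F_n]=\Var(Y)\sum_xb_x^2$, and~\eqref{eq:onestep} follows.

\smallskip
\textbf{Part (ii)}: Let $K:=Ct^{m-2}$, and note that $K\ge1$ because $\E[Y^m]\ge\E[Y^2]\geq\Var(Y)$. On the event $\{\tau>n\}\in\F_n$, the factor $CW_n^{m-2}$ in~\eqref{eq:onestep} is at most $K$, and the conditional expectation that it multiplies is non-negative. Integrate~\eqref{eq:onestep} over this event and sum over $0\le n<N$. Both sides telescope, which gives
\[
\E\big[W_{\tau\wedge N}^m\big]-1\le K\big(\E\big[W_{\tau\wedge N}^2\big]-1\big).
\]
Since $K\ge1$ and $\|\cdot\|_2\le\|\cdot\|_m$, the finite number $u:=\|W_{\tau\wedge N}\|_m$ satisfies $u^m\le Ku^2$. Hence $u^{m-2}\le K$, and
\begin{equation}\label{eq:stopped}
\E\big[W_\tau^m\1_{\{\tau\le N\}}\big]\le u^m\le K^{m/(m-2)}.
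\end{equation}
Letting $N\to\infty$ proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

For $t>1$ and $q\ge1$, define
\[
\rho_t(q):=\E\big[W_{\tau(t)}^q\1_{\{\tau(t)<\infty\}}\big].
\]
Since $W_\tau>1$ on $\{\tau<\infty\}$, Lemma~\ref{lem:overshoot}(ii) and dominated convergence show that $\rho_t$ is finite and continuous on $[1,\infty)$. We claim that
\begin{equation}\label{eq:char}
\mathcal P=\bigcup_{t>1}\{q>1\colon\rho_t(q)<1\}.
\end{equation}

Suppose first that $\rho_t(q)<1$. Let $(\theta_{k,x}\omega)_{j,y}:=\omega_{k+j,x+y}$. For $k\le n$, the Markov property of the walk gives
\[
W_n=W_k\sum_x\mu_k(X_k=x)\,\big(W_{n-k}\circ\theta_{k,x}\big).
\]
The weights $\mu_k(X_k=x)$ are $\F_k$-measurable and sum to one. Each $W_{n-k}\circ\theta_{k,x}$ is independent of $\F_k$ and has the law of $W_{n-k}$. By Jensen's inequality, and then because $(W_n^q)$ is a submartingale,
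\[
\E[W_n^q\mid\F_k]\le W_k^q\,\E[W_{n-k}^q]\le W_k^q\,\E[W_n^q].
\]
We apply this on each event $\{\tau=k\}$ with $k\le n$, and use $W_n\le t$ on $\{\tau>n\}$, to obtain
\begin{equation}\label{eq:restart}
\E[W_n^q]\le t^q+\rho_t(q)\,\E[W_n^q].
\end{equation}
As $\E[W_n^q]$ is finite, it is at most $t^q/(1-\rho_t(q))$ for every $n$. Thus $q\in\mathcal P$.

Conversely, if $q\in\mathcal P$, then $W^*:=\sup_nW_n$ belongs to $L^q$ by Doob's maximal inequality. Therefore
\[
\rho_t(q)\le\E\big[(W^*)^q\1_{\{W^*>t\}}\big]\longrightarrow0\qquad\text{as }t\to\infty.
\]
This proves~\eqref{eq:char}. Each $\rho_t$ being continuous, $\mathcal P$ is open.

\smallskip
It remains to see that $\mathcal P\neq\emptyset$. The sequence $(W_n)$ converges, so $W^*<\infty$ almost surely. By weak disorder we can therefore fix $t>1$ such that $\P(W_\infty>0,\ \tau=\infty)>0$. Fatou's lemma, applied to the mean-one martingale $(W_{\tau\wedge n})_{n\ge0}$, gives
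\[
\rho_t(1)+\E\big[W_\infty\1_{\{\tau=\infty\}}\big]\le1.
\]
The second term is positive, so $\rho_t(1)<1$. By continuity $\rho_t(q)<1$ for some $q>1$, and this $q$ lies in $\mathcal P$ by~\eqref{eq:char}.\qed

\section{Discussion on the assumptions}
\label{sec:discussion}

Condition~\ref{cond:1} does not follow from~\eqref{eq:expmom}; an example in~\cite[Section~5]{FJ23} is an unbounded environment supported on the perfect squares. Gaps of this kind do not affect Lemma~\ref{lem:overshoot}, which never conditions on a large value of $Y$. The law of $Y$ enters there only through the ratio $\E[Y^m]/\Var(Y)$.

In fact, a single moment suffices. Suppose that~\eqref{eq:expmom} is replaced by $\lambda(m\beta)<\infty$ for one integer $m\ge3$. Lemma~\ref{lem:overshoot} still holds for this $m$, so $\rho_t$ is finite and continuous on $[1,m]$. Section~\ref{sec:proof} then shows that $\mathcal P\cap(1,m)$ is open, and that it is non-empty in weak disorder. In particular, $\lambda(3\beta)<\infty$ is enough for weak disorder to imply $L^p$-boundedness for some $p>1$. By comparison, the number of moments used in the proof of~\eqref{eq:uniform} in~\cite{JL24} depends on $\beta$ and on the law of the environment, see~\cite[Remark~2.5]{JL24}.

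Finally, the bound~\eqref{eq:stopped} is of order $t^m$ but lacks the factor $\P(\tau<\infty)$ that appears in~\eqref{eq:uniform}. It is all that Theorem~\ref{thm:main} requires, but it does not replace~\eqref{eq:uniform} in the finer tail estimates of~\cite{JL24}.

\end{document}
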